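\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Random walk in a stretched exponential scenery]{A short proof of the deviation asymptotics for a random walk in a stretched exponential scenery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z_n=\sum_{k=0}^{n-1}Y_{S_k}$ be a random walk in an i.i.d.\ scenery on $\Z^d$ whose upper tail is stretched exponential. We give a short, self-contained proof of the theorem of Gantert, van der Hofstad and K\"onig on the logarithmic asymptotics of $\P(Z_n>nt_n)$. Given the walk, we bound this probability by the exponential of an affine function of the maximal local time. To average the bound, one value of the Laplace transform of the return time suffices, in every dimension. No deviation theorem for local times is quoted and no variational problem has to be combined with it. The original statement needs two corrections: the explicit rates in $d=1,2$ have to be changed, and the formula fails for very large $t_n$. We prove the corrected statement, and we also find the asymptotics for the remaining $t_n$.
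\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model}
Consider a random walk $S=(S_k)_{k\in\N_0}$ on $\Z^d$ with $S_0=0$ and i.i.d.\ steps, and an independent family $(Y_z)_{z\in\Z^d}$ of i.i.d.\ real random variables, the \emph{scenery}. Write
\[
\ell_n(z)=\#\{0\le k<n\colon S_k=z\},\qquad L_n=\max_{z\in\Z^d}\ell_n(z)
\]
for the local times and their maximum. The \emph{random walk in random scenery} of Kesten and Spitzer \cite{KS79} is
\[
Z_n=\sum_{k=0}^{n-1}Y_{S_k}=\sum_{z\in\Z^d}\ell_n(z)Y_z .
\]
The measure $\P$ governs both the walk and the scenery.

The decay of $\P(Z_n>nt_n)$ depends strongly on the tail of $Y_0$. For sceneries with exponential moments, see \cite{GKS07,AC07,FMW08}. The stretched exponential case is due to Gantert, van der Hofstad and K\"onig \cite{GHK06}, who found that the deviation is produced by one site that carries a large scenery value and is visited often. Their proof, the only one we know, has three parts. It first compares $Z_n$ with $Y_0\ell_n(0)$, using an estimate for weighted sums and cut-offs for $L_n$. It then takes the moderate deviations of $\ell_n(0)$ from Chen \cite{C01} in $d=1$ and from Gantert and Zeitouni \cite{GZ98} in $d=2$. Finally, it combines the large deviation principles for the two factors. Later work on sums of stretched exponential variables, such as \cite{GRR14,A19,BMP20}, bears only on the estimate for weighted sums. The purpose of this paper is to give a direct proof that does without the comparison, the two quoted theorems and the large deviation principles.

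\subsection{The main result}
For the scenery we keep the hypotheses of \cite{GHK06}.

\medskip
\noindent\textbf{Centering Assumption.} $\E[Y_0]=0$ and $\sigma^2=\E[Y_0^2]<\infty$.

\medskip
\noindent\textbf{Tail Assumption.} For some $q\in(0,1)$ and some slowly varying function $D>0$,
\[
\log\P(Y_0>t)\sim-h(t)\quad\text{as }t\to\infty,\qquad\text{where }h(t)=D(t)t^q .
\]
The ratio $h(t)/t$ is eventually decreasing. For each $a\in(0,1)$ there is $\gamma(a)\in(0,\infty)$ with
\begin{equation}\label{gamma}
D(t^{a+o(1)})\sim\gamma(a)D(t)\qquad\text{as }t\to\infty .
\end{equation}

\medskip
For the walk we assume that $\E[\ell_n(0)]\sim K_1\sqrt n$ if $d=1$ and $\E[\ell_n(0)]\sim K_2\log n$ if $d=2$, with $K_d\in(0,\infty)$. If $d\ge3$, we assume that the probability $f_0$ of ever returning to the origin lies in $(0,1)$; this is implicit in \cite{GHK06}. The further condition $\sup_kk\P(S_k=0)<\infty$, imposed there in $d=2$, is not needed.

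Put $\nu=2$ if $d=1$ and $\nu=1$ if $d\ge2$. Given positive numbers $t_n$, let
\[
D_n=\gamma\big(\tfrac1{q+\nu}\big)D(nt_n^\nu),\qquad N_n=\frac n{D_nt_n^q}.
\]

\begin{theorem}\label{main}
Suppose that
\begin{equation}\label{tn}
t_n\ge n^{-r}\quad\text{for some}\quad r<\begin{cases}\frac{1-q}{4-q}&\text{if }d=1,\\[2pt] \frac{1-q}2&\text{if }d\ge2,\end{cases}
\end{equation}
and that $N_n\to\infty$. Then, as $n\to\infty$,
\begin{equation}\label{result}
\log\P(Z_n>nt_n)\sim-\Big(1+\frac q\nu\Big)\beta_n,
\end{equation}
where
\begin{equation}\label{beta}
\beta_n=\begin{cases}
\Big(\dfrac{2nt_n^2}{\pi qK_1^2}\Big)^{\frac q{q+2}}D_n^{\frac2{q+2}}&\text{if }d=1,\\[10pt]
\Big(\dfrac{(q+1)nt_n}{qK_2\log N_n}\Big)^{\frac q{q+1}}D_n^{\frac1{q+1}}&\text{if }d=2,\\[10pt]
\Big(\dfrac{nt_n\log(1/f_0)}q\Big)^{\frac q{q+1}}D_n^{\frac1{q+1}}&\text{if }d\ge3.
\end{cases}
\end{equation}
\end{theorem}

This is \cite[Theorem~1.1]{GHK06}, with the same condition \eqref{tn} and with two corrections. (We compare with the preprint version of August~7, 2005.)

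First, while the formulas agree in $d\ge3$, they differ in $d=1,2$. In $d=1$, the constant printed there is $(2+q)(4K_1^2/q)^{2q/(q+2)}$ and the exponent of $D_n$ is $1/(q+2)$. In $d=2$, $K_2$ stands in the numerator and $\log(n/t_n^q)$ stands in place of $\log N_n$. Our proof gives \eqref{beta} instead. That $K_d$ belongs in the denominator is natural, since frequent returns make the deviation cheaper.

Second, no upper restriction on $t_n$ is made there, and without one the statement is false. The condition $N_n\to\infty$ says that the optimal number of visits is $o(n)$. In Section~\ref{sec-large} we give a counterexample and treat the complementary regime, so that no sequence satisfying \eqref{tn} is left out.

\subsection{Outline of the proof}\label{sec-outline}
Let $x_n=nt_n$. Suppose that the best strategy is to visit one site $\alpha_n$ times, so that the scenery there has to pay $\beta_n\sim h(x_n/\alpha_n)$. If instead $L_n=a\alpha_n$, the scenery pays about $a^{-q}\beta_n$. The main idea is to replace this convex function of $a$ by its tangent at $a=1$:
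\begin{equation}\label{tangent}
a^{-q}\ge1+q-qa,\qquad a>0.
\end{equation}
Nothing is lost at the optimum. The tangent is bounded above, and it is negative for large $a$, so atypical values of $L_n$ need no separate treatment. This leads to part (b) of the following result, which holds for an arbitrary walk. We write $b_n\ll c_n$ for $b_n/c_n\to0$.

\begin{prop}\label{scenery}
{\rm(a)} There is $c>0$ such that, for all $n\in\N$ and $x,\alpha>0$,
\[
\P(Z_n>x)\ge c\,\P(\ell_n(0)>\alpha)\,\P(Y_0>x/\alpha).
\]
{\rm(b)} Let $x_n,\alpha_n,\beta_n>0$ satisfy
\begin{equation}\label{scales}
\frac{x_n}{\alpha_n}\to\infty,\qquad h\Big(\frac{x_n}{\alpha_n}\Big)\sim\beta_n,\qquad \log n\ll\beta_n\ll\frac{x_n^2}{n\alpha_n}.
\end{equation}
Then, with an error term that does not depend on $S$,
\[
\P(Z_n>x_n\mid S)\le\exp\Big\{-(1+q)\beta_n+\frac{q\beta_n}{\alpha_n}L_n+o(\beta_n)\Big\}.
\]
\end{prop}

Thus we need only one exponential moment of $L_n$, and a lower bound for the tail of $\ell_n(0)$ at one point. Let $T_k\le\infty$ be the time of the $k$-th return to the origin, with $T_0=0$, and put
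\[
\varphi(s)=-\log\E[\e^{-sT_1}]\in(0,\infty),\qquad s>0 .
\]

\begin{lemma}\label{walk}
{\rm(a)} For all $n\in\N$, $k\in\N_0$ and $s>0$, we have $\P(L_n>k)\le n\,\e^{ns-k\varphi(s)}$. Consequently, $\E[\e^{\varphi(s)L_n}]\le n^2\e^{ns+\varphi(s)}$.

{\rm(b)} Let $\alpha_n,\beta_n\to\infty$ be such that
\begin{equation}\label{f}
f(u)=\lim_{n\to\infty}\frac{\alpha_n}{\beta_n}\varphi\Big(\frac{u\beta_n}n\Big),\qquad u>0,
\end{equation}
exists and is continuously differentiable, with $f'(u)<1$ for some $u$. Then
\[
\liminf_{n\to\infty}\frac1{\beta_n}\log\P(\ell_n(0)>\alpha_n)\ge-\sup_{u>0}\,[f(u)-u].
\]
\end{lemma}

For the right $\alpha_n$, we shall find $f(u)=\sqrt{2qu}$ in $d=1$ and $f\equiv q$ in $d\ge2$. The upper and lower bounds then match.

We have not seen \eqref{tangent} used for this problem. The other tools are known. Truncation followed by the exponential Chebyshev inequality is classical, see \cite{Na69,FN71}. Lemma~\ref{cond} below is a variant of \cite[Lemma~2.1]{GHK06}, from which we take the choice of the Chebyshev parameter and the bound $\sum_z\ell_n(z)^2\le nL_n$. We estimate the truncated exponential moment by Taylor's formula, as in \cite[Lemmas~1 and~3]{BMP20}. Proposition~\ref{scenery}(a) rests on a standard argument of Paley--Zygmund type, see e.g.\ \cite{V08}; for symmetric unimodal sceneries such a bound appears in \cite[Section~3]{AC07}. Lemma~\ref{walk}(b) uses the usual change of measure from the G\"artner--Ellis theorem \cite[Section~2.3]{DZ98}.

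The only results we quote are two basic properties of slowly varying functions \cite[Theorem~1.2.1 and Proposition~1.3.6]{BGT87}. They give, as $t\to\infty$,
\begin{equation}\label{RV}
D(t)=t^{o(1)},\qquad \frac{h(at)}{h(t)}\to a^q\quad\text{locally uniformly in }a\in(0,\infty).
\end{equation}

Section~\ref{sec-scenery} deals with the scenery. Section~\ref{sec-walk} deals with the walk and finishes the proof of Theorem~\ref{main}. Section~\ref{sec-large} is not needed for that proof.

\section{Reduction to the local times}\label{sec-scenery}

\subsection{A conditional estimate}
In the next lemma the truncation level $v$ may depend on $S$.

\begin{lemma}\label{cond}
For each $\theta\in(0,1)$ there are $v_0,C\in(0,\infty)$ such that, for all $n\in\N$, $x>0$ and $v_0\le v\le x/L_n$,
\[
\P(Z_n>x\mid S)\le(n+1)\exp\Big\{-\theta h(v)+C\,\frac{nL_nh(v)^2}{x^2}\Big\}.
\]
\end{lemma}

\begin{proof}
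Choose $v_0\in\N$ such that, on $[v_0,\infty)$, the ratio $h(t)/t$ decreases and $\P(Y_0>t)\le\e^{-\theta h(t)}$. Put $C=\E[Y_0^2\e^{\theta h(Y_0\vee v_0)}]$. This is finite: for $j\ge v_0$, the event $\{j<Y_0\le j+1\}$ contributes at most $(j+1)^2\e^{-(1-\theta-o(1))h(j)}$, which is summable by \eqref{RV}.

Let $0\le u\le\theta h(v)/v$. On $\{Y_0\le v\}$, the monotonicity of $h(t)/t$ gives $uY_0^+\le\theta h(Y_0\vee v_0)$. Since $\e^y\le1+y+y^2\e^{y^+}$ for real $y$, and $\E[Y_0;Y_0\le v]\le0$, we get
\[
\E[\e^{uY_0};Y_0\le v]\le1+Cu^2\le\e^{Cu^2}.
\]
Take $\lambda=\theta h(v)/x$. Because $L_n\le x/v$, this bound applies to $u=\lambda\ell_n(z)$ for every $z$. Either one of the at most $n$ visited sites has $Y_z>v$, or none has. Using Chebyshev's inequality in the second case,
\[
\P(Z_n>x\mid S)\le n\e^{-\theta h(v)}+\exp\Big\{-\lambda x+C\lambda^2\sum_z\ell_n(z)^2\Big\}.
\]
The claim follows from $\sum_z\ell_n(z)^2\le nL_n$.
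\end{proof}

\subsection{Proof of Proposition~\ref{scenery}}
(a) Since $\sigma>0$, there is $s_0>0$ with $|\E[\e^{isY_0}]|\le\e^{-\sigma^2s^2/4}$ for $|s|\le s_0$. Let $X=\sum_za_zY_z$ be a finite sum with $\sum_za_z^2=1$. It is centered, so by the Cauchy--Schwarz inequality
\[
1-\e^{-\sigma^2s_0^2/4}\le\big|1-\E[\e^{is_0X}]\big|\le s_0\E|X|=2s_0\E[X^+]\le2s_0\sigma\,\P(X\ge0)^{1/2}.
\]
Hence every finite linear combination of the $Y_z$ is nonnegative with probability at least some $c>0$ that does not depend on the coefficients. Apply this, given $S$ and $Y_0$, to $\sum_{z\ne0}\ell_n(z)Y_z$. We obtain $\P(Z_n>x)\ge c\,\P(\ell_n(0)Y_0>x)$, and (a) follows by independence.

\smallskip
(b) Fix $\eps\in(0,1)$ and put $a=L_n/\alpha_n$ and $b=1+q-qa<2$. It suffices to show that, for $n$ larger than a deterministic bound,
\begin{equation}\label{goal}
\P(Z_n>x_n\mid S)\le\e^{-(b-3\eps)\beta_n}.
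\end{equation}
This is trivial if $b\le\eps$. If $b>\eps$, take $v=b^{1/q}x_n/\alpha_n$. Inequality \eqref{tangent} says precisely that $v\le x_n/L_n$. Uniformly in $b\in(\eps,2)$, we have $v\to\infty$ and $h(v)=(b+o(1))\beta_n$, by \eqref{scales} and \eqref{RV}. Moreover $L_n\le(1+1/q)\alpha_n$ since $b>0$, so $nL_nh(v)^2/x_n^2=o(\beta_n)$ by \eqref{scales}. As $\log n\ll\beta_n$, Lemma~\ref{cond} with $\theta=1-\eps$ yields \eqref{goal}.\qed

\section{Return times, and the proof of Theorem~\ref{main}}\label{sec-walk}

Throughout this section we use that $\{\ell_n(0)>k\}=\{T_k<n\}$ and, by the strong Markov property, $\E[\e^{-sT_k}]=\e^{-k\varphi(s)}$ for $k\in\N_0$ and $s>0$.

\subsection{Proof of Lemma~\ref{walk}}
(a) If $L_n>k$, then for some $j\in\{0,\dots,n-1\}$ the walk $(S_{j+i}-S_j)_{i\ge0}$ returns to the origin at least $k$ times before time $n$. Hence
\[
\P(L_n>k)\le n\P(T_k<n)\le n\,\e^{ns-k\varphi(s)}.
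\]
Multiplying by $\e^{(k+1)\varphi(s)}$ and summing over $0\le k<n$ gives the second claim.

\smallskip
(b) Let $W=T_{\lfloor\alpha_n\rfloor}/n$. Then $\{\ell_n(0)>\alpha_n\}=\{W<1\}$, and $\E[\e^{-u\beta_nW}]=\e^{-\beta_n(f(u)+o(1))}$ for every $u>0$. Fix $u$ with $p=f'(u)<1$, and $\delta\in(0,1-p)$. Let $\Q$ be the probability measure whose density is proportional to $\e^{-u\beta_nW}$. For a sufficiently small $\eta\in(0,u)$ and all large $n$,
\[
\E_\Q\big[\e^{\pm\eta\beta_n(W-p)}\big]=\e^{\beta_n(f(u)-f(u\mp\eta)\mp\eta p+o(1))}\le\e^{\beta_n\eta\delta/2}.
\]
By Chebyshev's inequality $\Q(|W-p|<\delta)\to1$, and therefore
\[
\P(W<1)\ge\e^{u\beta_n(p-\delta)}\,\E[\e^{-u\beta_nW}]\,\Q(|W-p|<\delta)=\e^{-\beta_n(f(u)-up+u\delta+o(1))}.
\]
Letting $\delta\downarrow0$, the lower limit in (b) is at least $-[f(u)-u]-u(1-f'(u))$. Now let $u$ tend to $u_*=\inf\{u>0\colon f'(u)<1\}$ within this set. Either $u_*=0$ or $f'(u_*)=1$. As $f$ is nondecreasing, $u(1-f'(u))\to0$ in both cases.\qed

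\subsection{Proof of Theorem~\ref{main}}
The first two steps compute $\varphi$ and check the hypotheses \eqref{scales} and \eqref{f}.

\medskip
\noindent\emph{Step 1: The function $\varphi$ near zero.} We claim that, as $s\downarrow0$,
\begin{equation}\label{phi}
\varphi(s)\sim\begin{cases}2\sqrt{s/(\pi K_1^2)}&\text{if }d=1,\\ 1/(K_2\log\frac1s)&\text{if }d=2,\\ \log(1/f_0)&\text{if }d\ge3.\end{cases}
\end{equation}
For $d\ge3$ this is monotone convergence. For $d\le2$, note that
\[
\frac1{1-\e^{-\varphi(s)}}=\sum_{k\ge0}\E[\e^{-sT_k}]=\sum_{j\ge0}\e^{-sj}\P(S_j=0)=\int_0^\infty\e^{-y}\,\E[\ell_{\lfloor y/s\rfloor+1}(0)]\,{\rm d}y .
\]
By dominated convergence, the integral is asymptotic to $K_1\Gamma(\frac32)s^{-1/2}$ in $d=1$ and to $K_2\log\frac1s$ in $d=2$. This gives \eqref{phi}.

\medskip
\noindent\emph{Step 2: The scales.} Put $x_n=nt_n$ and define $\alpha_n$ by $\beta_n=D_n(x_n/\alpha_n)^q$. Then \eqref{beta} is equivalent to
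\begin{equation}\label{alpha}
\alpha_n=\begin{cases}(\pi qK_1^2n\beta_n/2)^{1/2}&\text{if }d=1,\\ q\beta_nK_2(\log N_n)/(q+1)&\text{if }d=2,\\ q\beta_n/\log(1/f_0)&\text{if }d\ge3.\end{cases}
\end{equation}
Let $w_n=nt_n^\nu$. By \eqref{tn}, $w_n\ge n^{1-\nu r}\ge\sqrt n$. Hence $D_n$ and $\log N_n$ are both $w_n^{o(1)}$, and
\[
\beta_n=w_n^{\frac q{q+\nu}+o(1)}\gg\log n,\qquad \frac{x_n}{\alpha_n}=w_n^{\frac1{q+\nu}+o(1)}\to\infty .
\]
By \eqref{gamma}, $D(x_n/\alpha_n)\sim D_n$, that is, $h(x_n/\alpha_n)\sim\beta_n$. Furthermore,
\[
\Big(\frac{n\alpha_n\beta_n}{x_n^2}\Big)^\nu=\frac n{w_n}\Big(\frac{\beta_n}{x_n/\alpha_n}\Big)^\nu=n\,w_n^{-\kappa+o(1)},\qquad
\kappa=\begin{cases}\frac{4-q}{2+q}&\text{if }d=1,\\[2pt] \frac2{1+q}&\text{if }d\ge2.\end{cases}
\]
This tends to zero, because the bound on $r$ in \eqref{tn} says exactly that $\kappa(1-\nu r)>1$. So \eqref{scales} holds. Also $\alpha_n\to\infty$, by \eqref{alpha}.

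By \eqref{beta}, $n/\beta_n=N_n^{\nu/(q+\nu)+o(1)}\to\infty$. Inserting \eqref{phi} and \eqref{alpha} into \eqref{f}, we find
\[
f(u)=\sqrt{2qu}\quad\text{if }d=1,\qquad f(u)=q\quad\text{if }d\ge2 .
\]

\medskip
\noindent\emph{Step 3: The two bounds.} In every dimension $\sup_{u>0}[f(u)-u]=q/\nu$. Proposition~\ref{scenery}(a) and Lemma~\ref{walk}(b) give
\[
\P(Z_n>x_n)\ge c\,\P(\ell_n(0)>\alpha_n)\,\P(Y_0>x_n/\alpha_n)\ge\e^{-(q/\nu+1+o(1))\beta_n}.
\]
For the upper bound, take $u>0$ with $f(u)=q$ and put $s_n=u\beta_n/n\to0$. Then $q\beta_n/\varphi(s_n)\sim\alpha_n$, so \eqref{scales} remains true with $q\beta_n/\varphi(s_n)$ in place of $\alpha_n$. Proposition~\ref{scenery}(b) and Lemma~\ref{walk}(a) give
\[
\P(Z_n>x_n)\le\e^{-(1+q+o(1))\beta_n}\,\E\big[\e^{\varphi(s_n)L_n}\big]\le\e^{-(1+q-u+o(1))\beta_n}.
\]
In $d=1$ we have $u=q/2$, and in $d\ge2$ we may let $u\downarrow0$. This proves \eqref{result}.\qed

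\section{Very large deviations}\label{sec-large}

It remains to discuss sequences that satisfy \eqref{tn} but not $N_n\to\infty$. All our proofs apply along subsequences, so we may assume that $N_n$ is bounded. Since $D_n=(nt_n^\nu)^{o(1)}$, this forces $t_n\ge n^{1/q-o(1)}$. Then $n/h(t_n)$ is bounded too. Indeed, along a subsequence on which it tends to infinity we would have $n=t_n^{q+o(1)}$. Hence $D(t_n)\sim D_n$ by \eqref{gamma}, and $n/h(t_n)\sim N_n$, a contradiction. The next result therefore covers all remaining cases.

Let $m=\min\{j\in\N\colon\P(T_1=j)>0\}$ and $I(a)=\sup_{s>0}[a\varphi(s)-s]$. Since $0\le\varphi(s)\le ms-\log\P(T_1=m)$, we have $0\le I(a)<\infty$ for $0\le a<1/m$.

\begin{prop}\label{large}
If $t_n\to\infty$ and $n/h(t_n)\to\rho\in[0,\infty)$, then
\[
\log\P(Z_n>nt_n)\sim-Jh(t_n),\qquad\text{where }J=\inf_{0<a<1/m}\big[a^{-q}+\rho I(a)\big].
\]
\end{prop}

\begin{proof}
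Fix $a\in(0,1/m)$. Since $\varphi'(s)\to m$ as $s\to\infty$, Lemma~\ref{walk}(b) applies with $\alpha_n=an$, $\beta_n=n$ and $f=a\varphi$. Together with Proposition~\ref{scenery}(a), it gives
\[
\log\P(Z_n>nt_n)\ge-\big(a^{-q}+\rho I(a)+o(1)\big)h(t_n).
\]

For the upper bound, fix $\theta\in(0,1)$ and work on the event $\{L_n=k+1\}$. Almost surely $mk<n$ there, so $a=k/n\in[0,1/m)$. Apply Lemma~\ref{cond} with $x=nt_n$ and $v=nt_n/\max\{L_n,J^{-1/q}n\}$. Uniformly in $k$, we have $h(v)=(a^{-q}\wedge J+o(1))h(t_n)$ and $nL_nh(v)^2/x^2\le h(v)^2/t_n^2\to0$. By Lemma~\ref{walk}(a), $\P(L_n=k+1)\le n\e^{-nI(a)}$. As $n\ge\theta\rho h(t_n)$ for large $n$,
\[
\P(Z_n>nt_n,\,L_n=k+1)\le n(n+1)\exp\big\{-\theta\big(a^{-q}\wedge J+\rho I(a)-o(1)\big)h(t_n)\big\}.
\]
Here $a^{-q}\wedge J+\rho I(a)\ge J$. Sum over $k<n$, use $\log n\ll h(t_n)$, and let $\theta\uparrow1$.
\end{proof}

For example, let $D\equiv1$ and $t_n=n^{2/q}$. Then $\rho=0$ and $\log\P(Z_n>nt_n)\sim-m^qn^2$. The speed in \eqref{beta}, like the one in \cite{GHK06}, is of order $n^{(q+2\nu)/(q+\nu)}\ll n^2$ if $d\ne2$, and it is undefined if $d=2$. So Theorem~\ref{main} cannot hold without an upper restriction on $t_n$.

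\end{document}
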